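\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\bR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pO}{\partial\Omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{On static vacuum extensions of \\ Bartnik data with large mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a smooth metric $\gamma$ and a smooth positive function $H$ on $S^2$ are
axisymmetric, then $(\gamma,\lambda H)$ has an asymptotically flat static vacuum extension for
every large $\lambda$. We also prove that every smooth metric on $S^2$ bounds such an extension
with positive mean curvature. Both results are parts of a theorem stated by Anderson for
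arbitrary $(\gamma,H)$. We do not obtain that theorem in full, and we point out an inconsistency
in its published proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a smooth metric and $H$ a smooth positive function on $S^2$. A \emph{static
vacuum extension} of $(\gamma,H)$ is an asymptotically flat metric $g$ on
$M=\bR^3\setminus B^3$ and a positive function $u\to1$, both smooth up to $\partial M$, such that
\begin{equation}\label{stat}
u\,Ric_g=D^2u,\qquad \Delta_g u=0,
\end{equation}
and $\partial M$ has metric $\gamma$ and mean curvature $H$ for the normal pointing to infinity.
Bartnik \cite{B} conjectured that such extensions exist and are unique. The main theorem of
Anderson \cite{An1} is the following weaker statement.

\medskip
\noindent{\bf (A)} \emph{For every $(\gamma,H)$ there is a constant $\lambda>0$ such that
$(\gamma,\lambda H)$ has a static vacuum extension.}
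\medskip

Our aim was a simpler proof of (A), and \emph{this paper falls short of that aim}: for general
data we can neither prove nor disprove (A). The argument of \cite{An1} cannot serve as a starting
point, because two of its steps contradict each other; see Section 3. By a different method we
prove (A) for all axisymmetric data, however far from round, and for all large $\lambda$.

\begin{theorem}\label{main}
Suppose $\gamma$ and $H>0$ are smooth and invariant under a circle action on $S^2$. Then there
is $\lambda_0$ such that, for every $\lambda\ge\lambda_0$, the data $(\gamma,\lambda H)$ have an
axisymmetric static vacuum extension of negative mass.
\end{theorem}

Without symmetry, we recover the consequence of (A) that the boundary metric is unrestricted.

\begin{theorem}\label{metric}
Let $\gamma$ be any smooth metric on $S^2$, and write $\gamma=r_0^2\sigma_0$ with $\sigma_0$ of
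curvature $1$. For all large $\Lambda$ there is a smooth $H_\Lambda>0$ such that
$(\gamma,H_\Lambda)$ has a static vacuum extension, and $\Lambda^{-1/2}H_\Lambda\to2r_0^{-3/2}$
as $\Lambda\to\infty$.
\end{theorem}

Apart from the degree theory of \cite{AK,An1}, the existence results known to us are
perturbative. They treat data near those of Euclidean domains \cite{M1,AH2}, of Schwarzschild
spheres \cite{AAEH,E}, or of generic surfaces in a given static solution \cite{AH1}. The closest
work to Theorem \ref{main} is that of Cederbaum, Rinne and Strehlau \cite{CRS}, who write the
axisymmetric problem as a free boundary problem in Weyl coordinates and study it numerically.
Anderson \cite{An2} also discusses Weyl metrics in this context, and obtains non-existence for
small $H$. Theorem \ref{metric} is an isometric embedding result for the Schwarzschild metric of
very negative mass; compare \cite{GL,LM}.

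\medskip

To prove Theorem \ref{main} we look for the boundary close to the singularity of a negative mass
Schwarzschild metric. We deform the data to round data and use a degree, as in \cite{AK,An1}, but
only among solutions whose boundary looks locally like a small Schwarzschild sphere. The main
step, Proposition \ref{apriori}, shows that solutions cannot leave this class. It rests on a
maximum principle for Weyl metrics and on a blow-up argument. The function $\Psi$ used there is a
linearization of the quantity $|\nabla u|/(1-u^2)^2$ from Robinson's proof of black hole
uniqueness \cite{R}. The power $H^{4/3}$ below is the one in the mass of a zero area singularity
\cite{BJ}. We use no result of \cite{AK} or \cite{An1}. The only recent result we need is the
nondegeneracy of Schwarzschild spheres \cite{AAEH}, stated before Lemma \ref{round}.

\section{Proofs.}

Until the proof of Theorem \ref{metric}, all functions are axisymmetric. Scaling $g$ only changes
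$\lambda$, so we may assume
$$\gamma=ds^2+a(s)^2d\theta^2,\qquad 0\le s\le\pi .$$
We join the data to round data by replacing $a$ and $H$ with $(1-\tau)\sin s+\tau a$ and
$1-\tau+\tau H$, $\tau\in[0,1]$, and we suppress $\tau$ from the notation. A prime denotes $d/ds$.
Put
$$h=\lambda H,\qquad K=-a''/a,\qquad p_0=K/h-h/4 .$$
Unless stated otherwise, the constants in $C$, $O(\cdot)$ and $\asymp$ depend only on the original
data.

\medskip

We recall Weyl's solutions \cite{W}. Let $(\rho,\theta,z)$ be cylindrical coordinates on $\bR^3$.
Let $\Omega$ be the exterior of an embedded sphere of revolution, and let $\phi$ be harmonic on
$\Omega$ and vanish at infinity. The equation
\begin{equation}\label{k}
k_\rho-ik_z=\rho(\phi_\rho-i\phi_z)^2
\end{equation}
has a unique solution $k$ vanishing on the axis and at infinity, and
\begin{equation}\label{weyl}
g=e^{-2\phi}\big(e^{2k}(d\rho^2+dz^2)+\rho^2d\theta^2\big),\qquad u=e^\phi
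\end{equation}
is an asymptotically flat solution of \eqref{stat}. Differentiating \eqref{k} gives
$$k_{\rho\rho}+k_{zz}=-|\nabla\phi|^2=-|\nabla k|/\rho ,$$
an equation for $k$ alone. If $\tilde k$ comes from another potential, then $k-\tilde k$ solves a
linear elliptic equation with no zeroth order term and with locally bounded coefficients in
$\{\rho>0\}$. Hence
\begin{equation}\label{max}
\sup_\Omega|k-\tilde k|\le\sup_{\pO}|k-\tilde k| .
\end{equation}

Our first two unknowns are functions $\phi,z\in C^{2,\alpha}(S^2)$ with $z(0)=0$. Set
$$\rho=ae^\phi,\qquad \zeta=\rho+iz,\qquad w=z'/\rho ,$$
and assume that the continuous function $w$ is positive on $S^2$. The curve $\zeta$ then generates
an embedded sphere. Let $\Omega$ be its exterior, and extend $\phi$ harmonically to $\Omega$,
vanishing at infinity. Let $\nu$ be $|\zeta'|$ times the Euclidean unit normal pointing into
$\Omega$, and write
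$$Df=f_\nu-if'=-i\zeta'(f_\rho-if_z),\qquad p=\phi_\nu,\qquad \eta=w-p-h/2 .$$
We shall solve the following form of the Gauss and Codazzi equations, in which $c$ is a constant:
\begin{gather}
\Delta_\gamma\phi+\phi'^2+h(p-p_0)=\eta^2,\label{G}\\
\Delta_\gamma z=h\rho'+2a'e^\phi p-c.\label{C}
\end{gather}

\begin{lemma}\label{reduce}
If \eqref{G} and \eqref{C} hold, then $c=0$, the solution \eqref{weyl} is a static vacuum
extension of $(\gamma,h)$, and
\begin{equation}\label{C2}
w'+2\eta\,a'/a=(h-w)\phi' .
\end{equation}
\end{lemma}

\begin{proof}
Schauder estimates show that $\phi$ and $z$ are smooth. Put
$$\mu=k-\phi+\log|\zeta'|,\qquad R=(\arg\zeta')'+k_\nu+w-2p-h .$$
The metric induced by $g$ on $\pO$ is $e^{2\mu}ds^2+a^2d\theta^2$. If $\mu=0$, then $\nu$ is the
$g$-unit normal and the mean curvature is $R+h$. So we must show that $\mu=R=0$.

Let $q=D\log\rho=w-i\rho'/\rho$. Then $\zeta'=i\rho q$, and \eqref{k} reads $Dk=(D\phi)^2/q$.
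Therefore
\begin{equation}\label{id}
q(R-i\mu')=-iq'+q^2+(p-i\phi')^2+q(i\phi'-2p-h).
\end{equation}
Since $\rho'/\rho=a'/a+\phi'$, the real part of the right side is
$\eta^2-\Delta_\gamma\phi-\phi'^2-h(p-p_0)$. Its imaginary part is
$$(h-w)\phi'-w'-2\eta\,a'/a=(h\rho'+2a'e^\phi p-\Delta_\gamma z)/\rho .$$
Thus $q(R-i\mu')=ic/\rho$, and so $\mu'=-cz'/|\zeta'|^2$. At both poles $k=0$ and
$|\zeta'|=e^\phi$, so $\mu$ vanishes there. As $z'>0$ in $(0,\pi)$, this forces $c=0$. Hence
$\mu=R=0$, and \eqref{C2} holds.
\end{proof}

We compare $\phi$ with a Schwarzschild potential. The remaining two unknowns are its foci
$z_\pm$, with $0<z_-<z_+<z(\pi)$. Let $2L=z_+-z_-$. Define spheroidal coordinates
$(\xi,\vt,\theta)\in(0,\infty)\times S^2$ by
$$\rho=L\sinh\xi\sin\vt,\qquad z=\tfrac12(z_++z_-)+Lx\cosh\xi,\qquad x=-\cos\vt .$$
Here $\omega=\xi+i\vt$ is a holomorphic function of $\rho+iz$. The Schwarzschild metric of mass
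$-L$ is the solution \eqref{weyl} with $(\phi,k)=(t,k_0)$, where
$$t=\log\coth(\xi/2),\qquad k_0=-\tfrac12\log(1+\sin^2\vt/\sinh^2\xi).$$
Put $v=\phi-t$, $\kappa=k-k_0$ and $\partial=\partial_\xi-i\partial_\vt$. Laplace's equation and
\eqref{k} become
\begin{equation}\label{bulk}
(\sinh\xi\,v_\xi)_\xi+\sinh\xi\,\Delta_{S^2}v=0,\qquad
\partial\kappa=\frac{\partial v\,(\sinh\xi\,\partial v-2)}{\cosh\xi-i\sinh\xi\cot\vt}.
\end{equation}

By a \emph{solution} we mean a quadruple $(\phi,z,z_-,z_+)$ as above which satisfies \eqref{G},
\eqref{C} and the normalization
\begin{equation}\label{foci}
v_\nu(0)=v_\nu(\pi)=0 .
\end{equation}
The \emph{deviation} of a quadruple is
$$\delta=\max_{\pO}\ \frac{|D\phi-p_0|+|Dv|}{h}.$$

Along $\pO$, let
$$b=-Dt=\frac{\vt'-i\xi'}{\sinh\xi},\qquad \beta=-\arg b,\qquad
\Gamma=-1-2(1+\cosh\xi)\frac{p_0}{h}.$$
Then $Df=b\sinh\xi\,\partial f$, $\Re b=v_\nu-p$, and $w=\cosh\xi\Re b-\xi'\cot\vt$. We have
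$e^{k}|d\zeta|=e^\kappa L\sinh\xi\,|d\omega|$. So for a solution the equations $\mu=0$ and $R=0$
take the form
\begin{gather}
|b|=\frac{e^{-\kappa}\sin\vt}{a\sinh\xi}=\frac{e^{\phi-\kappa}}{L\sinh^2\xi},\label{len}\\
\beta'+\xi'\cot\vt=h\Gamma-2(1+\cosh\xi)(p-p_0)+2\cosh\xi\,v_\nu+\kappa_\nu .\label{mean}
\end{gather}

Finally, let $y(s)$ increase from $-1$ to $1$ with $y'$ a constant multiple of $aH^{4/3}$. Define
$\bar\kappa$ on $[-1,1]$ by
$$\bar\kappa(y(s))=-\log\frac{ay'}{1-y^2}.$$
This function is smooth and vanishes at $\pm1$. It vanishes identically when $\tau=0$.

\begin{lemma}\label{est}
There is $\delta_1>0$ such that every solution with $\delta\le\delta_1$ and
$\lambda\ge1/\delta_1$ satisfies the following, where $\e=\delta+\tau/\lambda$.
\begin{itemize}
\item[(a)] On $\pO$, $\xi=O(\delta+1/\lambda)$, $\vt'=\frac14h\xi\,(1+O(\delta+1/\lambda))$, and
$$\Gamma=O(\e),\qquad \eta=O(\e\lambda),\qquad \phi'',\,t''=O(\e\lambda^2),\qquad
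\vt''=O(\lambda\vt').$$
\item[(b)] On $\pO$, $x=y+O(\e)$, $\kappa=\bar\kappa(y)+O(\e)$, and
$\sin\vt/\sinh\xi\asymp\lambda a$.
\item[(c)] In $\Omega$, $\sinh\xi\,v_\xi=O(\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|b+p_0|\le\delta h$. Hence $\vt'\asymp\lambda\sinh\xi$,
$\xi'=O(\delta\lambda\sinh\xi)$ and $\beta=O(\delta)$. Thus $\pO$ is a graph $\xi=\xi(\vt)$ with
slope $O(\delta)$. Since $\int\vt'\,ds=\pi$, we have $\min\xi=O(1/\lambda)$, and the first two
claims follow. Also $\sinh\xi\,\partial v=O(\delta)$ on $\pO$, so $D\kappa=O(\delta\lambda)$ by
\eqref{bulk}. Consequently
\begin{equation}\label{gam}
\beta'+\xi'\cot\vt=h\Gamma+O(\delta\lambda),\qquad
\Gamma'=O(\delta\lambda\xi^2+\tau\lambda^{-2}).
\end{equation}

On $[1/\lambda,\pi-1/\lambda]$ we have $\xi=O(\sin\vt)$, because $\vt'\asymp\lambda\xi$ and $\xi$
changes by a bounded factor over a distance $1/\lambda$. So $\xi'\cot\vt=O(\delta\lambda)$ there.
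Integrating \eqref{gam} over subintervals of length $1/\lambda$, and using $\beta=O(\delta)$, we
find a point of each where $\Gamma=O(\delta)$. The bound on $\Gamma'$ then gives $\Gamma=O(\e)$ on
all of $[0,\pi]$.

On $[0,1/\lambda]$, \eqref{gam} now says that $(\sin\vt\sin\beta)'=O(\e\lambda\sin\vt)$. So
$\beta=O(\e\lambda s)$ and $\xi'\cot\vt=O(\e\lambda)$. The other pole is the same. Thus $\beta'$
and $\xi'\cot\vt$ are $O(\e\lambda)$ everywhere, and so is
$$\eta=\tfrac12h\Gamma-\xi'\cot\vt+O(\delta\lambda).$$

By \eqref{G}, $(a\phi')'=O(\e\lambda^2a)$. We get $\phi'/a=O(\e\lambda^2)$ by integration within
$1/\lambda$ of a pole, and from $\phi'=O(\delta\lambda)$ elsewhere. This bounds $\phi''$. By
\eqref{len}, $(\log|b|)'=O(\delta\lambda)$. The bounds on $t''$ and $\vt''$ follow from
$t'=-|b|\sin\beta$ and $\vt'=|b|\sinh\xi\cos\beta$.

(b) By (a), $(h-w)/h$ and $\Re b/h$ equal $\frac34-\lambda^{-2}$ and $\frac14-\lambda^{-2}$
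respectively, up to errors $O(\e)$. Since $H'=O(\tau)$, equation \eqref{C2} gives
$$\big(\log(e^\phi(h-w))\big)'=\frac{h'+2\eta a'/a}{h-w}=\frac43\frac{H'}H+O(\e/a).$$
As $Lx'=ae^\phi\Re b$, we conclude that
$$x'=y'e^f(1+O(\e))\qquad\text{for some $f$ with } f'=O(\e/a).$$
Both $x$ and $y$ run from $-1$ to $1$, so integration gives $f(\pi/2)=O(\e)$ and $x=y+O(\e)$.

For $s_1<s\le\pi/2$ we have $|f(s_1)-f(s)|\le C\e\log(s/s_1)$ and $y'(s_1)\asymp s_1$. Integrating
from the pole, we obtain on $(0,\pi/2]$
$$1+x=(1+y)e^{f}(1+O(\e)),\qquad 1-x=(1-y)(1+O(\e)).$$
Hence $x'/(1-x^2)=(1+O(\e))\,y'/(1-y^2)$, and the same holds on $[\pi/2,\pi)$. By \eqref{len},
$e^{-\kappa}\cos\beta=ax'/(1-x^2)$. This proves the estimate for $\kappa$. The last claim then
follows from \eqref{len}.

(c) The function $W=\sinh\xi\,v_\xi$ is bounded, is $O(\delta)$ on $\pO$, and satisfies
$$W_{\xi\xi}-\coth\xi\,W_\xi+\Delta_{S^2}W=0 .$$
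The function $\cosh\xi$ also solves this equation and serves as a barrier at infinity. So the
maximum principle applies.
\end{proof}

Next we carry the estimate for $\kappa$ into the interior.

\begin{lemma}\label{comp}
Let $0<\delta_0\le\delta_1$, and let $\lambda$ be large depending on $\delta_0$. For every solution
with $\delta=\delta_0$ there is a function $\kappa_1$ on $\Omega$ such that
$$|\kappa-\kappa_1|\le C\delta,\qquad\text{and}\qquad
\xi|\partial\kappa_1|\le\delta^2\ \text{ where }\xi\le1 .$$
The constant $C$ does not depend on $\delta_0$. If $\tau=0$, the same holds with $\kappa_1=0$ for
all $\delta\le\delta_1$ and $\lambda\ge1/\delta_1$.
\end{lemma}

\begin{proof}
If $\tau=0$, apply \eqref{max} to $k$ and $k_0$, and use Lemma \ref{est}(b).

In general, choose a polynomial $B=\sum c_lP_l$, written in Legendre polynomials, with
$|B-\bar\kappa|\le\delta_0$ on $[-1,1]$. Its degree and coefficients can be bounded independently
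of $\tau$. We write $O_B$ when constants may depend on these bounds. Let $T=\log\lambda$ and
$$v_1=-\frac1{2T}\sum c_l\,Q_l(\cosh\xi)P_l(x),$$
where the $Q_l$ are the Legendre functions of the second kind. Then $t+v_1$ is harmonic off the
focal segment and vanishes at infinity. Let $k_0+\kappa_1$ be the corresponding solution of
\eqref{k}.

We have $\sinh\xi\,\partial v_1=O_B(1/T)$ everywhere. For $\xi\le1$, the logarithmic behavior of
$Q_l$ gives $2T\sinh\xi\,\partial v_1=B(x)+O_B(\sqrt\xi)$. By \eqref{bulk},
$\xi\,\partial\kappa_1=O_B(1/T)$ for $\xi\le1$, which gives the second claim. Now integrate the
real part of the second equation in \eqref{bulk} inward from $\xi=\infty$, using
$$\Re\frac1{\cosh\xi-i\sinh\xi\cot\vt}=\sinh\xi\,(k_0)_\xi .$$
The result is
$$\kappa_1=\Big(-\frac{B(x)}T+\frac{B(x)^2}{4T^2}\Big)k_0+O_B(1/T)\qquad\text{for }\xi\le1 .$$
On $\pO$, Lemma \ref{est}(b) gives $-k_0=T+\log(a+1/\lambda)+O(1)$ and
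$B(x)=\bar\kappa(y)+O(\e)$. Moreover $\bar\kappa(y)=O(a)$, and $a\log(a+1/\lambda)$ is bounded.
Hence on $\pO$
$$\kappa_1=\bar\kappa(y)+O(\e)+O_B(1/T)=\kappa+O(\delta)$$
once $\lambda$ is large. The first claim follows from \eqref{max}.
\end{proof}

\begin{proposition}\label{apriori}
There are $\delta_0\in(0,\delta_1]$ and $\lambda_0\ge1/\delta_1$ such that, for
$\lambda\ge\lambda_0$,
\begin{itemize}
\item[(i)] no solution has $\delta=\delta_0$;
\item[(ii)] no solution with $\tau=0$ has $0<\delta\le\delta_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose this fails for every $\delta_0=1/j$ and every $\lambda_0$. Then there is a sequence of
solutions with $0<\delta\to0$, $\lambda\to\infty$ and $\tau/\lambda=o(\delta)$, all satisfying the
conclusion of Lemma \ref{comp}. We omit the index and pass to subsequences freely. Let $s_*$ be a
point where the maximum defining $\delta$ is attained.

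\smallskip
\emph{Step 1: the limit.} There are two cases.
\begin{itemize}
\item[I.] $\lambda a(s_*)$ is bounded. Let $o$ be the nearer pole, which by symmetry we take to be
$s=0$.
\item[II.] $\lambda a(s_*)\to\infty$. Let $o=s_*$.
\end{itemize}
Centered at $o$, rescale $\xi$ and lengths on the $(\vt,\theta)$-sphere by $1/\xi(o)$, and lengths
on $(S^2,\gamma)$ by $h(o)/4$. By Lemma \ref{est}, the two rescalings agree on the boundary in the
limit, and $\Omega$ converges to $(1,\infty)\times\bR^2$. Axisymmetric functions become functions
of $(\xi,r)$. In Case I, $r$ is the polar radius on $\bR^2$ and we put $\iota=1/r$. In Case II,
$r$ is a Cartesian coordinate and we put $\iota=0$. In both cases $\xi(o)\cot\vt\to\iota$, and the
Laplacian of $\bR^2$ is $\Delta=\partial_r^2+\iota\partial_r$.

By Lemma \ref{est}(a), the rescaled boundaries are locally bounded in $C^{1,1}$. So are the
boundary values of $(\phi-\phi(o))/\delta$ and $(t-t(o))/\delta$. By Lemma \ref{est}(c),
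$(v-v(o))/\delta$ is locally bounded. The boundary $C^{1,\alpha}$ estimate
\cite[Section 8.11]{GT} and \eqref{bulk} therefore give limits
$$V=\lim\frac{v-v(o)}\delta,\qquad Y=\lim\frac{\kappa-\kappa(o)}\delta,$$
locally in $C^1$ up to the boundary. On the boundary we also have
$$F=\lim\frac{\phi-\phi(o)}\delta,\qquad X=-\lim\frac{t-t(o)}\delta=V-F,\qquad
G=\lim\frac{4(p-p_0)}{\delta h}.$$
The last limit is locally uniform, by \eqref{len} and the identity $p=v_\nu-|b|\cos\beta$. By the
choice of $s_*$,
\begin{equation}\label{nonzero}
|G-iF_r|+|\nabla V|=4\quad\text{at some boundary point.}
\end{equation}
The function $W=\xi V_\xi$ is bounded by Lemma \ref{est}(c), and $Y$ is bounded by Lemma
\ref{comp}. Since $V$ is Lipschitz on the boundary, it grows at most linearly.

In the limit, \eqref{bulk} becomes
\begin{equation}\label{L1}
W_\xi+\xi\Delta V=0,\qquad Y_\xi-\iota\xi Y_r=-2V_\xi,\qquad Y_r+\iota\xi Y_\xi=-2V_r .
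\end{equation}
Write $\equiv$ for equality up to an additive constant. By \eqref{gam}, $\Gamma/\delta$ tends to a
constant. So \eqref{G}, the logarithm of \eqref{len}, and \eqref{mean} give on $\{\xi=1\}$, in the
sense of distributions,
\begin{equation}\label{L2}
\Delta F=-4G,\qquad V_\xi-G\equiv F-Y-2X,\qquad \Delta X\equiv-4G+2V_\xi+Y_\xi .
\end{equation}

\smallskip
\emph{Step 2: a scalar problem.} Let $U=Y+2V$ and $\Psi=U+W$. By \eqref{L1},
\begin{equation}\label{U}
U_\xi=\iota\xi Y_r,\qquad U_r=-\iota\xi Y_\xi .
\end{equation}
It follows that $U$, $W$ and $\Psi$ all solve
\begin{equation}\label{Psi}
f_{\xi\xi}-f_\xi/\xi+\Delta f=0 .
\end{equation}
Also $\Psi_\xi=Y_\xi+2V_\xi-\xi\Delta V$. Hence \eqref{L2} gives
\begin{equation}\label{Psib}
\Psi\equiv3F-\tfrac14\Delta F,\qquad \Psi_\xi\equiv-2\Delta F\qquad\text{on }\{\xi=1\}.
\end{equation}

Take the Fourier transform on $\bR^2$, with frequency $\sigma$. For $\sigma\ne0$, the equation
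$f_{\xi\xi}-f_\xi/\xi=|\sigma|^2f$ has the positive decreasing solution $\xi K_1(|\sigma|\xi)$,
where $K_1$ is the modified Bessel function. Every independent solution grows exponentially. Since
$\Psi$ grows at most linearly, on $\{\sigma\neq0\}$ its transform is a multiple of the decreasing
solution. Thus $\widehat\Psi_\xi=-N\widehat\Psi$ at $\xi=1$, with $N(\sigma)$ smooth and positive.
By \eqref{Psib},
$$\big(2|\sigma|^2+N(3+|\sigma|^2/4)\big)\widehat F=0\qquad\text{on }\{\sigma\ne0\}.$$
So $F$ and each $\Psi(\xi,\cdot)$ are polynomials.

In Case I, $\Psi(\xi,\cdot)$ is radial with at most linear growth. In Case II, $U$ is constant by
\eqref{U}, so $\Psi$ is bounded. In both cases $\Psi$ depends only on $\xi$. Then \eqref{Psi} gives
$\Psi=c_1+c_2\xi^2$, and the growth bound forces $c_2=0$. By \eqref{Psib} the polynomial $F$ is
constant, and so $G=0$.

\smallskip
\emph{Step 3: $V$ is constant.} In Case II, $U$ and $\Psi$ are constant, hence so is $W$. The
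function $V=(U-Y)/2$ is bounded, so $W=0$. Then $V_{rr}=0$ by \eqref{L1}, and $V$ is constant.

In Case I, substitute $U\equiv-W$ in \eqref{U} to get $\xi Y_r=-rW_\xi$ and $\xi Y_\xi=rW_r$. The
second equation of \eqref{L1} becomes
$$2W+rW_r+\xi W_\xi=0 .$$
By \eqref{foci}, $W=0$ at $(\xi,r)=(1,0)$, so $W$ vanishes on the whole axis $r=0$. Now $W$ is a
radial, real analytic solution of \eqref{Psi}. Its Taylor coefficients in $r^2$ are determined
recursively by its values on the axis, so $W=0$. Thus $Y$ is constant, and by \eqref{L1} so is $V$.

In both cases $G$, $F_r$ and $\nabla V$ vanish. This contradicts \eqref{nonzero}.
\end{proof}

We now write solutions as fixed points. Let $\mathcal O$ be the set of quadruples
$(\phi,z,z_-,z_+)$ with $w>0$ and $0<z_-<z_+<z(\pi)$. It is open in the Banach space of all
quadruples with $\phi,z\in C^{2,\alpha}(S^2)$ and $z(0)=0$. For fixed $\lambda$, define
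$\mathcal T_\tau(\phi,z,z_-,z_+)=(\tilde\phi,\tilde z,\tilde z_-,\tilde z_+)$ by
\begin{gather*}
\Delta_\gamma\tilde z=h\rho'+2a'e^\phi p-c,\qquad \tilde z(0)=0,\\
\Delta_\gamma\tilde\phi-\tilde\phi=(\tilde z'/\rho-p-h/2)^2-\phi-\phi'^2-h(p-p_0),\\
\tilde z_-=z_-+v_\nu(0),\qquad \tilde z_+=z_++v_\nu(\pi),
\end{gather*}
where $c$ is chosen to make the first equation solvable. The fixed points of $\mathcal T_\tau$ are
exactly the solutions.

Pulling $\Omega$ back to a fixed domain and using Schauder theory, one sees that
$p\in C^{1,\alpha}(S^2)$ depends smoothly on $(\tau,\phi,z)$. The same is true of
$\rho'=e^\phi(a'+a\phi')$. Hence $\tilde z\in C^{3,\alpha}$. The function
$\tilde z'/a=a^{-2}\int_0^sa\,\Delta_\gamma\tilde z$ is as regular on $S^2$ as
$\Delta_\gamma\tilde z$, so $\tilde\phi\in C^{3,\alpha}$ too. Thus $\mathcal T$ is $C^1$ and
locally compact on $[0,1]\times\mathcal O$.

For the round data we use the following result of Alexakis, An, Ellithy and Huang
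\cite[Theorem 2]{AAEH}. Consider the exterior of a sphere of symmetry in a Schwarzschild metric
of mass $m\in\bR$, with area radius greater than $\max(0,2m)$. Let $(\dot g,\dot u)$ solve the
linearization of \eqref{stat} and decay in weighted $C^{2,\alpha}$ at a rate in $(\frac12,1)$. If
the variations of the boundary metric and mean curvature vanish, then
$(\dot g,\dot u)=(\mathcal L_Zg,Z(u))$ for a vector field $Z$ vanishing on the boundary.

\begin{lemma}\label{round}
For $\tau=0$ and $\lambda\ge\lambda_0$ there is exactly one solution with $\delta\le\delta_0$. It
is a nondegenerate fixed point of $\mathcal T_0$.
\end{lemma}

\begin{proof}
By Proposition \ref{apriori}, such a solution has $\delta=0$. Then $b=-p_0$, so $\xi$ and $\vt'$
are constant on $\pO$, and $\vt=s$. Lemma \ref{est} gives $v=0$ and $\Gamma=0$. The equation
$\Gamma=0$ says that $2\coth(\xi/2)=\lambda$, and $\rho=ae^t$ then determines $L$. So the solution
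is the Schwarzschild sphere of area radius $1$ and mean curvature $\lambda$. Conversely, this
sphere is a solution with $\delta=0$.

Let $(\dot\phi,\dot z,\dot z_\pm)$ lie in the kernel of $I-D\mathcal T_0$. It is smooth and solves
the linearizations of \eqref{G}, \eqref{C} and \eqref{foci}. Linearizing \eqref{id} and arguing as
in Lemma \ref{reduce}, we get $\dot c=\dot\mu=\dot R=0$. So the corresponding variation of
\eqref{weyl} preserves the boundary metric and mean curvature to first order. By the result just
quoted, $\dot\phi=0$ on $S^2$. Since $\eta=\phi'=0$ on the background, \eqref{G} gives $\dot p=0$.
Then \eqref{C} gives $\dot z=0$.

It remains to consider the foci, with the surface fixed. At either pole, the Euclidean normal
derivative of $t$ is $\frac12(1/d_2-1/d_1)$, where $d_1<d_2$ are the distances to the two foci.
The Jacobian of these two numbers with respect to $(z_-,z_+)$ is
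$\pm\frac14(d_1^{-4}-d_2^{-4})\ne0$. So \eqref{foci} gives $\dot z_\pm=0$.
\end{proof}

{\bf Proof of Theorem \ref{main}.}
Fix $\lambda\ge\lambda_0$, and let $\mathcal S\subset[0,1]\times\mathcal O$ be the set of
solutions with $\delta\le\delta_0$. We claim that $\mathcal S$ is compact. In this proof the
bounds may depend on $\lambda$.

On $\pO$ we have $\max\xi\ge1/C$ and $|(\log\xi)'|\le C$, so $\xi\asymp1$. Integrating Lemma
\ref{est}(c) from infinity gives $|v|\le Ct$, so $\phi$ is bounded. By Lemma \ref{est}(a),
$w=p+h/2+\eta\asymp1$. From $Lx'=ae^\phi\Re b$ we get $L\asymp1$. The distances
$L(\cosh\xi-1)$ from the poles to the nearer foci are then bounded below. So $\mathcal S$ stays
away from the boundary of $\mathcal O$.

Equations \eqref{G} and \eqref{C} bound $\Delta_\gamma\phi$ and $\Delta_\gamma z$. Hence $\phi$
and $z$ are bounded in $C^{1,\alpha}$, and $p$ is bounded in $C^\alpha$. Using \eqref{C} and then
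\eqref{G}, we bound $z$ and $\phi$ in $C^{2,\alpha}$. A second round bounds them in
$C^{3,\alpha}$. This proves the claim.

By Proposition \ref{apriori}(i), $\mathcal S$ is the fixed point set of $\mathcal T$ in the open
set $\{\delta<\delta_0\}\subset[0,1]\times\mathcal O$. For a locally compact homotopy with compact
fixed point set, the Leray--Schauder index of the slices is constant \cite{GD}. By Lemma
\ref{round} it equals $\pm1$ at $\tau=0$. So there is a solution at $\tau=1$, and by Lemma
\ref{reduce} it is a static vacuum extension of $(\gamma,\lambda H)$. Its mass
$\frac1{4\pi}\int e^\phi p\,dA_\gamma$ is negative, because $p<0$. \qed

\medskip

{\bf Proof of Theorem \ref{metric}.}
The Schwarzschild solution of mass $-\Lambda/2$ is
$$g=n(r)^2dr^2+r^2g_{S^2(1)},\qquad u=\frac1{n(r)},\qquad n(r)^2=\frac r{r+\Lambda},\qquad r>0 .$$
We look for a function $r=r_0e^\psi$ on $S^2$ such that the metric
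$$\sigma_\psi=r^{-2}\big(\gamma-n(r)^2dr^2\big)$$
has curvature $1$. Then $(S^2,\sigma_\psi)$ is isometric to the unit sphere, and the graph of $r$
over it has induced metric $\gamma$.

Write $n(r)^2dr^2=\Lambda^{-1}df^2$, where $f=\int_0^r\sqrt{r_1/(1+r_1/\Lambda)}\,dr_1$. By
Darboux's formula, the curvature of $\gamma-\Lambda^{-1}df^2$ is
$$\frac{K_\gamma}{1-\Lambda^{-1}|df|^2}-\frac{\Lambda^{-1}\det D^2f}{(1-\Lambda^{-1}|df|^2)^2}.$$
So the curvature of $\sigma_\psi$ is a second order operator in $\psi$, depending smoothly on
$1/\Lambda$ near $0$. At $1/\Lambda=0$ it equals $e^{2\psi}(1+\Delta_{\sigma_0}\psi)$. The
linearization at $\psi=0$ is $\Delta_{\sigma_0}+2$, whose kernel and cokernel are the space $E$ of
first spherical harmonics. For large $\Lambda$, the implicit function theorem gives $\psi\perp E$
and $\chi\in E$ with
$$K_{\sigma_\psi}=1+\chi .$$
By elliptic regularity $\psi$ is smooth, and $\psi=O(1/\Lambda)$ in every $C^l$.

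The Kazdan--Warner identity \cite{KW,BE} states that $\int Z(K)\,dA=0$ for every metric on $S^2$
and each of its conformal vector fields $Z$. The conformal Killing operator on $S^2$ is elliptic
and surjective, so its kernel varies continuously with the metric. If $\chi\neq0$, we can
therefore choose a conformal field $Z$ of $\sigma_\psi$ close to
$\nabla^{\sigma_0}\chi/\|\chi\|$. Then $\int Z(\chi)\,dA>0$ for large $\Lambda$, a contradiction.
Hence $\chi=0$.

The exterior of the graph is a static vacuum extension with boundary metric $\gamma$. Its mean
curvature is $H_\Lambda=2/(rn)+O(n)=2\Lambda^{1/2}r_0^{-3/2}(1+O(1/\Lambda))$. \qed

\section{Discussion}

We first explain the inconsistency in \cite{An1}. That paper attaches to each static solution a
radius $\mathcal O_{\partial M}$ within which $\partial M$ is outer-minimizing, and a function
$\widetilde{\mathcal I}\ge1/(2\mathcal O_{\partial M})$. It replaces the boundary data by
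$$(\gamma,\widetilde H),\qquad \widetilde H=H+\frac{H}{\min H}\,\widetilde{\mathcal I},$$
with the minimum suitably smoothed. Proposition 2.5 of \cite{An1}, from which (A) is deduced,
asserts that every pair $(\gamma,\widetilde H)$ with $\widetilde H>0$ occurs.

Take a metric $\gamma$ that is not round, and let $\widetilde H=1/j$. The corresponding solutions
have constant mean curvature $H\le1/j$, and $\mathcal O_{\partial M}\to\infty$. The proof of
Theorem 2.4 of \cite{An1} asserts, citing \cite{AK}, that such solutions subconverge to a solution
with data $(\gamma,0)$. The uniqueness theorem of Miao \cite{M2}, quoted in the same proof, then
says that $\gamma$ is round. So Proposition 2.5 and this compactness assertion cannot both be
true. Proposition 2.5 also conflicts with the non-existence result for small $H$ stated in
\cite[Theorem 1.1]{An2}. None of this disproves (A), since $\lambda$ may be large.

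\medskip

Our proof uses the symmetry in an essential way through \eqref{max}. That inequality keeps $Y$
bounded in the blow-up. It thereby excludes the limit $V=\log\xi$, which corresponds to a boundary
whose two principal curvatures differ by a fixed amount. We know of no substitute for
\eqref{max} without symmetry.

The following is a formal computation only, and is not used above. For general data, the limit
$\lambda\to\infty$ appears to require a function $f$ on the round sphere such that
$g_{S^2(1)}\exp(\mathring D^2f)$ is isometric to a multiple of $H^{4/3}\gamma$, where
$\mathring D^2f$ is the trace-free Hessian. In the axisymmetric case this equation can be solved
by integration. In general it ceases to be elliptic when $\mathring D^2f$ is large.

\medskip

{\bf Question:} Does the conclusion of (A) hold, without symmetry, whenever $H^{4/3}\gamma$ is
close to a round metric?

\smallskip

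Theorem \ref{metric} realizes, up to a constant factor in $H$, data arbitrarily close to any pair
for which $H^{4/3}\gamma$ is round.

\medskip

{\bf Question:} Is (A) true when $H^{4/3}\gamma$ has no symmetry and is far from round?

\begin{thebibliography}{99}
\footnotesize

\bibitem{AAEH} S.~Alexakis, Z.~An, A.~Ellithy and L.-H.~Huang, {\it Existence of static vacuum
extensions for Bartnik boundary data near Schwarzschild spheres}, arXiv:2411.02802.

\bibitem{AH1} Z.~An and L.-H.~Huang, {\it Static vacuum extensions with prescribed Bartnik
boundary data near a general static vacuum metric}, Ann. PDE {\bf 10} (2024), Paper No.~6.

\bibitem{AH2} Z.~An and L.-H.~Huang, {\it Strict stability of the ADM mass and static vacuum
extensions}, arXiv:2609.28101.

\bibitem{An1} M.~T.~Anderson, {\it On the Bartnik conjecture for the static vacuum Einstein
equations}, Classical Quantum Gravity {\bf 33} (2016), 015001, arXiv:1507.05887.

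\bibitem{An2} M.~T.~Anderson, {\it The Bartnik quasi-local mass conjectures}, arXiv:2308.01202.

\bibitem{AK} M.~T.~Anderson and M.~Khuri, {\it On the Bartnik extension problem for the static
vacuum Einstein equations}, Classical Quantum Gravity {\bf 30} (2013), 125005.

\bibitem{B} R.~Bartnik, {\it Mass and 3-metrics of non-negative scalar curvature}, Proc. Int.
Cong. Math., vol.~II, Beijing (2002), 231--240.

\bibitem{BE} J.-P.~Bourguignon and J.-P.~Ezin, {\it Scalar curvature functions in a conformal
class of metrics and conformal transformations}, Trans. Amer. Math. Soc. {\bf 301} (1987),
723--736.

\bibitem{BJ} H.~L.~Bray and J.~L.~Jauregui, {\it A geometric theory of zero area singularities in
general relativity}, arXiv:0909.0522.

\bibitem{CRS} C.~Cederbaum, O.~Rinne and M.~Strehlau, {\it A flow approach to Bartnik's static
metric extension conjecture in axisymmetry}, arXiv:1904.11040.

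\bibitem{E} A.~Ellithy, {\it Local well-posedness of the Bartnik static extension problem near
Schwarzschild spheres}, arXiv:2411.02801.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of
Second Order}, 2nd edition, Springer, 1983.

\bibitem{GD} A.~Granas and J.~Dugundji, {\it Fixed Point Theory}, Springer, 2003.

\bibitem{GL} P.~Guan and S.~Lu, {\it Curvature estimates for immersed hypersurfaces in Riemannian
manifolds}, arXiv:1604.06150.

\bibitem{KW} J.~L.~Kazdan and F.~W.~Warner, {\it Curvature functions for compact 2-manifolds},
Ann. of Math. {\bf 99} (1974), 14--47.

\bibitem{LM} S.~Lu and P.~Miao, {\it Minimal hypersurfaces and boundary behavior of compact
manifolds with nonnegative scalar curvature}, arXiv:1703.08164.

\bibitem{M1} P.~Miao, {\it On existence of static metric extensions in general relativity},
arXiv:math-ph/0309041.

\bibitem{M2} P.~Miao, {\it A remark on boundary effects in static vacuum initial data sets},
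Classical Quantum Gravity {\bf 22} (2005), L53--L59.

\bibitem{R} D.~C.~Robinson, {\it A simple proof of the generalization of Israel's theorem}, Gen.
Relativity Gravitation {\bf 8} (1977), 695--698.

\bibitem{W} H.~Weyl, {\it Zur Gravitationstheorie}, Ann. Physik {\bf 54} (1917), 117--145.

\end{thebibliography}

\end{document}
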